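\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\fB}{\mathcal{B}}
\newcommand{\fG}{\mathcal{G}}
\newcommand{\fH}{\mathcal{H}}
\newcommand{\fM}{\mathcal{M}}
\newcommand{\fN}{\mathcal{N}}
\newcommand{\fT}{\mathcal{T}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title[Measurable K\H{o}nig's theorem]{Measurable K\H{o}nig's theorem for non-regular hyperfinite and acyclic graphings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a measurable version of K\H{o}nig's line coloring theorem with \emph{no additional color}. Let $\fG$ be a hyperfinite or acyclic graphing that has no odd cycles and has degree at most $\Delta$. If almost every infinite component of $\fG$ contains a vertex of degree less than $\Delta$, then $\fG$ has a measurable proper edge coloring with $\Delta$ colors. The previous bound for these graphings was $\Delta+1$. We also construct a one-ended, hyperfinite, measurably bipartite $3$-regular graphing with no measurable proper edge coloring with $3$ colors. Hence the perfect matching theorem of Bowen, Kun and Sabok does not extend to edge colorings.
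\end{abstract}

\maketitle

\section{Introduction}

\emph{K\H{o}nig's line coloring theorem} says that $\Delta$ colors suffice to color properly the edges of a bipartite graph of maximum degree $\Delta$. For general graphs, \emph{Vizing's theorem} gives the bound $\Delta+1$. In \emph{measurable graph combinatorics} the vertex set is a standard probability space and the coloring has to be measurable. There Vizing's theorem survives, while K\H{o}nig's theorem can fail. We show that in two basic classes of graphs the failure is caused only by infinite components in which \emph{every} vertex has degree exactly $\Delta$.

Let $\fG=(V,\fB,E)$ be a Borel graph of degree at most $\Delta$, and let $\mu$ be a Borel probability measure on $V$. The \emph{$\mu$-chromatic index} $\chi'_\mu(\fG)$ is the least $k$ for which some Borel map $E\to[k]$ is a proper edge coloring at almost every vertex. If $\mu$ is preserved by all Borel partial injections that move vertices inside their components, then $\fG=(V,\fB,\mu,E)$ is a \emph{graphing}. A graphing is \emph{hyperfinite} if all of its components can be made finite by deleting a set of edges of arbitrarily small measure. The graphings of measure-preserving actions of amenable groups are examples \cite{OW}. We call $\fG$ \emph{measurably bipartite} if it has a Borel bipartition, which is stronger than having no odd cycles.

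Marks \cite{Marks} showed that a Borel edge coloring may need $2\Delta-1$ colors even when the graph is acyclic. For graphings without odd cycles, Cs\'oka, Lippner and Pikhurko \cite{CLP} proved that $\chi'_\mu(\fG)\le\Delta+1$. Greb\'ik and Pikhurko \cite{GP} extended this bound to all graphings, and Greb\'ik \cite{Grebik} to all measures. Bowen and Weilacher \cite{BW} proved it for bipartite graphs in the hyperfinite and Baire measurable settings. T\'oth \cite{Toth} and Greb\'ik \cite{GrebikApprox} showed that in the bipartite case $\Delta$ colors suffice if an arbitrarily small error is allowed.

The last color cannot be removed in general. Laczkovich \cite{Laczkovich} found a $2$-regular acyclic graphing with no measurable perfect matching. Conley and Kechris \cite{CK} gave two-ended bipartite examples of every even degree, and Kun \cite{Kun} gave acyclic examples of every degree. Measurable perfect matchings do exist in regular bipartite graphings that expand, by Lyons and Nazarov \cite{LN}, and in those that are hyperfinite and one-ended, by Bowen, Kun and Sabok \cite{BKS}. Matchings in graphs with unbalanced degrees were recently studied by Bernshteyn, Bowen and Weilacher \cite{BBW}. Exact colorings with $\Delta$ colors have been found for particular graphs, such as those of free $\mathbb Z^n$-actions with $n\ge2$ \cite{BHT,GR,Weilacher}.

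The counterexamples just mentioned are all regular. Our main result shows that, for hyperfinite and for acyclic graphings, regularity is necessary.

\begin{theorem}\label{thm:Main}
Let $\Delta\in\mathbb N$, and let $\fG=(V,\fB,\mu,E)$ be a hyperfinite or acyclic graphing of degree at most $\Delta$ that has no odd cycles. Suppose that almost every infinite component of $\fG$ contains a vertex of degree less than $\Delta$. Then $\chi'_\mu(\fG)\le\Delta$.
\end{theorem}

The vertices of smaller degree may form a set of arbitrarily small measure, and the distance to them may be unbounded. We assume neither expansion nor a measurable bipartition, and the number of ends is arbitrary. For instance, Bernoulli bond percolation with any parameter $0<p<1$ on any bipartite Cayley graph of degree $\Delta$ of an infinite amenable group has a proper edge coloring with $\Delta$ colors that is an equivariant function of the configuration. For regular graphings, the theorem implies that the additional color can be confined to a set chosen in advance. It also yields a measurable version of Galvin's theorem \cite{Galvin}.

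\begin{corollary}\label{cor:Main}
Let $\fG$ be a hyperfinite or acyclic graphing of degree at most $\Delta$ that has no odd cycles.
\begin{enumerate}
\item If a Borel set $F\subseteq E$ meets almost every infinite component, then $\fG$ has a measurable proper edge coloring with $\Delta+1$ colors in which the last color appears only on $F$.
\item If $\fG$ is measurably bipartite and satisfies the assumptions of Theorem~\ref{thm:Main}, then for every Borel assignment of $\Delta$-element subsets of $\mathbb N$ to the edges there is a measurable proper edge coloring from these lists.
\end{enumerate}
\end{corollary}

In view of \cite{BKS}, one might expect that among hyperfinite regular graphings only the two-ended ones cause trouble. This is false.

\begin{theorem}\label{thm:Example}
There is a hyperfinite, measurably bipartite, $3$-regular graphing $\fG$ such that all components of $\fG$ are one-ended and $\chi'_\mu(\fG)=4$.
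\end{theorem}

To prove Theorem~\ref{thm:Main}, we remove one color class at a time. The difficulty is that removing a matching may create infinite $(\Delta-1)$-regular components. In the hyperfinite case we prevent this indirectly. We take an auxiliary matching $N$ that is extremal for a weight function on the vertices of small degree. Extremality gives a potential that is monotone along $N$-alternating paths. For \emph{any} matching $M$ disjoint from $N$, the potential is then essentially constant on the $(\Delta-1)$-regular components of $\fG-M$, and for suitable weights this forces the infinite ones to have small measure. An interpolation theorem transfers this property to a small perturbation of any given matching, and the Baire category theorem removes the remaining error.

The potential is the usual dual solution of a weighted matching problem. Our use of short alternating paths follows Elek and Lippner \cite{EL} and Lyons and Nazarov \cite{LN}. Theorem~\ref{thm:Example} uses the rigidity of star products of $K_{3,3}$, which are known in finite graph theory because all of their $2$-factors are Hamilton cycles \cite{FJLS}.

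\begin{remark}
These results fall short of a complete measurable K\H{o}nig's theorem. We do not know whether Theorem~\ref{thm:Main} holds for all graphings without odd cycles, although the first color class can always be found, see Corollary~\ref{cor:Perfect}. We also do not know whether an example as in Theorem~\ref{thm:Example} exists for any degree $\Delta\ge4$.
\end{remark}

Section~\ref{sec:Prelim} fixes the notation. In Section~\ref{sec:Matchings} we study alternating paths, and in Section~\ref{sec:Improving} we prove the interpolation theorem. Section~\ref{sec:Counting} treats hyperfinite graphings and Section~\ref{sec:Acyclic} acyclic ones. Theorem~\ref{thm:Example} is proved in Section~\ref{sec:Example}, and Theorem~\ref{thm:Main} and its corollary in Section~\ref{sec:Proof}.

\section{Preliminaries}\label{sec:Prelim}

We refer to \cite{Kechris} for descriptive set theory and write $[k]=\{1,\dots,k\}$. The components that meet a null set form a null set, and we discard such components without comment. Whenever we choose one of countably many finite objects for each vertex, or for each part of a Borel partition into finite sets, the choice is made in a Borel way. This is possible by the Lusin--Novikov theorem \cite[Theorem~18.10]{Kechris}.

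\medskip
{\bf Graphings\ \ }
Every graphing satisfies the \emph{mass transport principle}
$$\int\sum_{w}f(v,w)\,d\mu(v)=\int\sum_{v}f(v,w)\,d\mu(w),$$
where $f\ge0$ is a Borel function on pairs of vertices from the same component.

Suppose that the degree is at most $\Delta$, where $\Delta\ge2$. Then a ball of radius $r$ has at most $b(r):=\Delta^{r+1}$ vertices, so the $r$-neighborhood of a Borel set $S$ has measure at most $b(r)\mu(S)$. A Borel graph of degree at most $D$ has a Borel proper vertex coloring with $D+1$ colors \cite[Proposition~4.6]{KST}. Consequently, $S$ has a Borel subset of measure at least $\mu(S)/b(r)$ that is \emph{$r$-separated}, meaning that its points are at pairwise distances greater than $r$.

A \emph{tiling} is a Borel partition of $V$ into connected sets of uniformly bounded finite size, called \emph{tiles}. Its \emph{boundary} is the set of vertices that have a neighbor in another tile. A graphing is hyperfinite if and only if it has tilings with boundary of arbitrarily small measure. Both hyperfiniteness and acyclicity pass to Borel subgraphs and to invariant sets of positive measure.

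\medskip
{\bf Stubs\ \ }
From now until the end of Section~\ref{sec:Acyclic} we assume the following.
\begin{enumerate}
\item[$(*)$] $\Delta\ge3$, the graphing $\fG=(V,\fB,\mu,E)$ has degree at most $\Delta$ and no odd cycles, and every component is infinite and contains a vertex of degree less than $\Delta$.
\end{enumerate}

Attach to each vertex $v$ exactly $\Delta-\deg(v)$ \emph{stubs}, that is, edges whose only end in $V$ is $v$. In these sections the elements of $E$ are called \emph{links}, and an \emph{edge} is a link or a stub. Thus every vertex has exactly $\Delta$ edges. Distances and components are always defined using links only.

For $S\subseteq V$, let $\partial S$ be the set of vertices of $S$ that have a stub or a neighbor outside $S$.

\begin{proposition}\label{pr:Boundary}
For every $\eta>0$ there is $\delta>0$ such that every Borel set $S$ with $\mu(\partial S)\le\delta$ satisfies $\mu(S)\le\eta$.
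\end{proposition}
\begin{proof}
By $(*)$, there is $R$ such that the vertices with no stub in their $R$-ball have measure at most $\eta/2$. Every other vertex of $S$ is within distance $R$ of $\partial S$. Hence $\mu(S)\le\eta/2+b(R)\mu(\partial S)$.
\end{proof}

The \emph{double cover} $\tilde\fG$ has the vertex set $V\times\{0,1\}$ with the product probability measure $\tilde\mu$. We join $(v,0)$ to $(w,1)$ whenever $\{v,w\}\in E$. As $\fG$ has no odd cycles, each of its components lifts to two copies of itself. In particular, $\tilde\fG$ satisfies $(*)$.

\section{Matchings}\label{sec:Matchings}

A \emph{matching} is a set of edges, stubs allowed, that contains at most one edge at each vertex. All matchings of $\fG$ are assumed to be Borel. Let $U_M$ be the set of vertices not covered by $M$. We call $M$ \emph{perfect} if $\mu(U_M)=0$. Put
$$d(M,N)=\mu(\{v\in V:v\text{ is incident with an edge of }M\sd N\}).$$
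By the Borel--Cantelli lemma, $d$ is a complete metric on matchings modulo null sets. The perfect matchings form a closed subspace, denoted by $\fM$.

\subsection{Trapped vertices}
We write $\fG-M$ for the result of deleting the links and stubs of $M$.

\begin{definition}
A vertex $v$ is \emph{trapped} for $M$ if its component in $\fG-M$ is infinite and has no stub. It is \emph{$n$-trapped} if this component has more than $n$ vertices and the $n$-ball around $v$ in $\fG-M$ has no stub. We denote the measures of these two sets of vertices by $t(M)$ and $t_n(M)$.
\end{definition}

Whether $v$ is $n$-trapped depends only on the edges of $M$ at vertices within distance $n$ of $v$. The sets of $n$-trapped vertices decrease to the set of trapped vertices. Therefore
\begin{equation}\label{eq:Continuity}
|t_n(M)-t_n(N)|\le b(n)\,d(M,N)\qquad\text{and}\qquad t_n(M)\searrow t(M).
\end{equation}
Our aim is to find $M\in\fM$ with $t(M)=0$.

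\subsection{Alternating paths}
Let $N$ be a matching, and let $(A,B)$ be the bipartition of a component. Regard every stub as leading to one additional vertex $\infty$. Direct the edges outside $N$ away from $A$ and towards $B$, and direct the edges of $N$ away from $B$ and towards $A$. Exchanging $A$ and $B$ reverses all directions.

A \emph{switch} for $N$ is a directed cycle $C$, possibly through $\infty$. At every vertex of $C$ other than $\infty$, exactly one of the two edges of $C$ belongs to $N$. Hence $N\sd C$ is a matching that covers the same vertices as $N$. Its orientation is obtained by reversing the edges of $C$.

Give weight $\Delta-1$ to the edges of $N$ and weight $1$ to the other edges. At a covered vertex, the incoming and the outgoing weight both equal $\Delta-1$. An uncovered vertex has only outgoing edges if it lies in $A$, and only incoming edges if it lies in $B$.

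On the double cover we take $A=V\times\{0\}$ and $B=V\times\{1\}$, so the orientation given by the lift of $N$ is Borel. For a Borel set $S$ of vertices of $\tilde\fG$, let $\operatorname{out}(S)$ be the integral over $x\in S$ of the total weight of the edges that leave $S$ at $x$, stubs included. Define $\operatorname{in}(S)$ analogously. The links inside $S$ cancel by mass transport, so
\begin{equation}\label{eq:Flux}
\operatorname{out}(S)-\operatorname{in}(S)=\Delta\,\tilde\mu\big(S\cap(U_N\times\{0\})\big)-\Delta\,\tilde\mu\big(S\cap(U_N\times\{1\})\big).
\end{equation}

\begin{definition}
A vertex $v$ is \emph{$r$-good} for $N$ if there are directed paths from $\infty$ to $v$ and from $v$ to $\infty$, each with at most $r$ edges.
\end{definition}

This notion does not depend on which class is called $A$. It is important that the radius in the next statement does not depend on the matching.

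\begin{proposition}\label{pr:Good}
For every $\eta>0$ there are $r\in\mathbb N$ and $\delta>0$ with the following property. If $N$ is a matching with $\mu(U_N)\le\delta$, then the vertices that are not $r$-good for $N$ have measure at most $\eta$.
\end{proposition}
\begin{proof}
Let $S_i$ be the set of vertices of $\tilde\fG$ from which there is no directed path to $\infty$ with at most $i$ edges. These sets decrease, so $\tilde\mu(S_i\setminus S_{i+1})\le1/r$ for some $i<r$. Every edge that leaves $S_i$ starts in $S_i\setminus S_{i+1}$. Thus $\operatorname{out}(S_i)\le\Delta/r$, and \eqref{eq:Flux} gives
$$\tilde\mu(\partial S_i)\le\operatorname{out}(S_i)+\operatorname{in}(S_i)\le 2\Delta/r+\Delta\delta.$$
If $r$ is large and $\delta$ is small, then Proposition~\ref{pr:Boundary} applied to $\tilde\fG$ gives $\tilde\mu(S_r)\le\tilde\mu(S_i)\le\eta/2$. The two copies of a component of $\fG$ carry opposite orientations. Hence every vertex that is not $r$-good has a lift in $S_r$.
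\end{proof}

The following is a standard consequence of the method of \cite{EL}.

\begin{proposition}\label{pr:Approximate}
There are matchings $N$ with $\mu(U_N)$ arbitrarily small.
\end{proposition}
\begin{proof}
Suppose that $\varepsilon=\inf_N\mu(U_N)$ is positive. Fix an integer $L>4/\varepsilon$ and a matching $N$ with $\mu(U_N)\le\varepsilon+\varepsilon/(2b(2L))$. Call $u\in U_N$ \emph{augmentable} if some directed path with at most $L$ edges leads from $(u,0)$ to $\infty$ or to $U_N\times\{1\}$. The symmetric difference of $N$ with the projection of this path is a matching that covers $u$ and all previously covered vertices. We can make these changes simultaneously for a $2L$-separated set of vertices $u$. Hence the augmentable vertices have measure at most $\varepsilon/2$, and the set $U$ of the other uncovered vertices has measure at least $\varepsilon/2$.

Let $T_i$ be the set of vertices of $\tilde\fG$ that can be reached from $U\times\{0\}$ in at most $i$ steps. For $i<L$, the set $T_i$ avoids $U_N\times\{1\}$ and has no outgoing stub. By \eqref{eq:Flux}, we have $\operatorname{out}(T_i)\ge\Delta\varepsilon/4$. All edges that leave $T_i$ end in $T_{i+1}\setminus T_i$, so this set has measure at least $\varepsilon/4$. This contradicts the choice of $L$.
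\end{proof}

\section{Improving matchings}\label{sec:Improving}

We now show that the behavior of one matching on a small set can be imposed on another matching at a small cost. The bound is uniform over all pairs of matchings.

\begin{theorem}\label{thm:Interpolation}
For every $\eta>0$ there is $\delta>0$ with the following property. Let $M$ and $M'$ be matchings, and let $Q\supseteq U_M\cup U_{M'}$ be a Borel set with $\mu(Q)\le\delta$. Then there is a matching $N$ such that
\begin{enumerate}
\item $U_N=U_{M'}$,
\item $N$ agrees with $M'$ on every edge incident with $Q$,
\item $d(M,N)\le\eta$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $r$ and $\delta_0$ from Proposition~\ref{pr:Good} for $\eta/6$, and put $L=4r+2$. Choose $\delta\le\delta_0$ such that $b(L)(1+b(2L))\delta\le\eta/2$.

For a Borel set $F$ of edges, let $\nu(F)$ be the integral over $v\in V$ of the number of stubs of $F$ at $v$ plus half the number of links of $F$ at $v$. Let $\fN$ be the family of matchings that satisfy (1) and (2). It contains $M'$. Choose $N\in\fN$ such that $\nu(M\sd N)$ is within $\delta$ of its infimum over $\fN$.

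Call a switch for $N$ \emph{improving} if it has at most $L$ edges, avoids $Q$, and has more than half of its edges in $M\sd N$. Let $I\subseteq V$ be the set of vertices that lie on an improving switch. Take a $2L$-separated set $I'\subseteq I$ with $\mu(I')\ge\mu(I)/b(2L)$, and choose an improving switch through each of its points. These switches have no common vertex in $V$. Applying all of them gives a member of $\fN$ and decreases $\nu(M\sd N)$ by at least $\mu(I')$. Therefore $\mu(I)\le b(2L)\delta$, and the $L$-neighborhood of $Q\cup I$ has measure at most $\eta/2$.

Let $v$ be a vertex outside this neighborhood that is incident with $M\sd N$. Every vertex outside $Q$ has either zero or two edges in $M\sd N$, and in the latter case one is incoming and the other is outgoing. We claim that $M\sd N$ contains a path $P$ that consists of $2r+1$ links and has $v$ as one of its ends. Otherwise the component of $v$ in $M\sd N$ is a cycle, or a path with a stub at each end, and it has at most $L$ edges. It is then an improving switch, contrary to $v\notin I$.

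Let $v'$ be the other end of $P$, and suppose that both $v$ and $v'$ are $r$-good for $N$. The path $P$ is directed. Add a directed path from $\infty$ to its first vertex and a directed path from its last vertex to $\infty$, each with at most $r$ edges. We obtain a closed directed walk with at most $4r+1$ edges, and more than half of them, counted with multiplicity, lie in $M\sd N$. This walk decomposes into directed cycles, and one of these has more than half of its edges in $M\sd N$. All vertices of this cycle other than $\infty$ are within distance $L$ of $v$. So it avoids $Q$ and is improving, which contradicts the choice of $v$.

Thus $v$ or $v'$ is not $r$-good. A given vertex plays the role of $v'$ for at most two vertices $v$. By mass transport, $d(M,N)\le\eta/2+3\cdot\eta/6=\eta$.
\end{proof}

\begin{corollary}\label{cor:Perfect}
For every $\eta>0$ there is $\delta>0$ such that every matching $M$ with $\mu(U_M)\le\delta$ is within distance $\eta$ of a perfect matching. In particular, $\fM\ne\emptyset$.
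\end{corollary}
\begin{proof}
Choose $\delta_k\searrow0$ such that $2\delta_k$ works in Theorem~\ref{thm:Interpolation} for $2^{-k-1}\eta$. Put $\delta=\delta_0$ and $M_0=M$. Given $M_k$ with $\mu(U_{M_k})\le\delta_k$, use Proposition~\ref{pr:Approximate} to find $M'$ with $\mu(U_{M'})\le\delta_{k+1}$. Theorem~\ref{thm:Interpolation} with $Q=U_{M_k}\cup U_{M'}$ gives a matching $M_{k+1}$ such that $\mu(U_{M_{k+1}})\le\delta_{k+1}$ and $d(M_k,M_{k+1})\le2^{-k-1}\eta$. The limit of this sequence is the required perfect matching. The last assertion follows from Proposition~\ref{pr:Approximate}.
\end{proof}

\section{Double counting argument}\label{sec:Counting}

This section is devoted to the following result.

\begin{theorem}\label{thm:Hyperfinite}
Suppose that $\fG$ is hyperfinite. For every $M\in\fM$ and $\eta>0$ there is $N\in\fM$ such that $d(M,N)\le\eta$ and $t(N)\le\eta$.
\end{theorem}

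We first construct the potential in a finite graph.

\begin{proposition}\label{pr:Potential}
Let $K$ be a finite graph with a fixed bipartition and with stubs, in which every vertex has exactly $\Delta$ edges. Let $p$ map the stubs to $[m]$. Then there are disjoint perfect matchings $N$ and $M$ of $K$ and a function $h:V(K)\to[m]$ such that, in the orientation given by $N$,
\begin{enumerate}
\item $h(v)\le h(w)$ for every link directed from $v$ to $w$,
\item $p(e)\le h(v)$ for every incoming stub $e$ at $v$,
\item $h(v)\le p(e)$ for every outgoing stub $e$ at $v$.
\end{enumerate}
\end{proposition}
\begin{proof}
By K\H{o}nig's theorem, the links can be properly colored with $\Delta$ colors. Give the missing colors at each vertex to its stubs. Every color class is then a perfect matching. Among all perfect matchings, choose $N$ so that the sum of $p$ over the outgoing stubs is maximal. The same coloring argument, applied to $K-N$ with $\Delta-1$ colors, provides $M$.

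Suppose that a directed path in $K$ starts with an incoming stub $e$ and ends with an outgoing stub $e'$. It forms a switch, and applying this switch changes the sum by $p(e)-p(e')$. Hence $p(e)\le p(e')$. Let $h(v)$ be the maximum of $p(e)$ over the incoming stubs $e$ from which $v$ can be reached without passing through $\infty$ again, and put $h(v)=1$ if there is no such stub. Then (1) and (2) hold by definition, and (3) is the inequality just proved.
\end{proof}

\begin{proposition}\label{pr:FewTrapped}
If $\fG$ is hyperfinite, then $\inf_{M\in\fM}t(M)=0$.
\end{proposition}
\begin{proof}
Fix $\eta>0$. We make the following choices in the order in which they are listed.
\begin{itemize}
\item Take $r$ and $\delta$ from Proposition~\ref{pr:Good} for $\eta$.
\item Take a tiling $\fT$ such that the vertices whose $r$-ball is not contained in their tile have measure at most $\eta$. Let $s$ bound the sizes of the tiles, and fix an integer $D\ge s/\eta$.
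\item Take $m$ and a Borel function $p:V\to[m]$ that is constant on tiles, such that distinct tiles with the same value are at distance greater than $2D$. This amounts to a Borel coloring of a bounded degree graph on the tiles.
\item Take an integer $n\ge D$ such that $b(D)m\Delta/n\le\eta$.
\item Take $0<\gamma\le\delta$ such that $(b(r)+b(2n))\gamma\le\eta$ and $\gamma$ works in Corollary~\ref{cor:Perfect} for $\eta/b(2n)$.
\item Take a second tiling $\fT'$ whose boundary $Y$ has measure at most $\gamma$.
\end{itemize}

Cut every link between two tiles of $\fT'$ into two \emph{artificial} stubs, and call the result $\fG'$. Give the value $p(v)$ to every stub at $v$, artificial or not. Fix a bipartition of every tile of $\fT'$ and apply Proposition~\ref{pr:Potential} to it. We obtain disjoint Borel perfect matchings $N$ and $M$ of $\fG'$, a Borel orientation of $\fG'$, and a Borel function $h:V\to[m]$. Discarding the artificial stubs from $N$ and $M$ gives matchings $N_0$ and $M_0$ of $\fG$ that cover all vertices outside $Y$.

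\begin{claim}\label{cl:Equal}
We have $h=p$ outside a set of measure at most $2\eta+b(r)\gamma$.
\end{claim}
\begin{proof}
Suppose that $v$ is $r$-good for $N_0$, and that its $r$-ball avoids $Y$ and lies in one tile of $\fT$. The two paths that witness goodness are directed paths in $\fG'$, and their stubs have the value $p(v)$. Proposition~\ref{pr:Potential} gives $p(v)\le h(v)\le p(v)$. The remaining vertices have measure at most $\eta+b(r)\gamma+\eta$.
\end{proof}

Put $\fH=\fG'-M$. Let $\rho(v)$ be the distance in $\fH$ from $v$ to the nearest vertex that has a stub in $\fH$, with $\rho(v)=+\infty$ if there is none. Choose $j\in[n]$ such that $\mu(\{\rho=j\})\le1/n$, and put $Z=\{\rho\ge j\}$. Let $J$ be the set of tails of those links of $\fH$ whose two ends lie in $Z$ and have different values of $h$.

\begin{claim}\label{cl:Jumps}
We have $\mu(J)\le m\Delta/n$.
\end{claim}
\begin{proof}
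In $\fH$, every vertex has its edge from $N$ and $\Delta-2$ further edges. Give weight $\Delta-2\ge1$ to the edges of $N$ and weight $1$ to the others. Then the incoming and outgoing weights agree at every vertex. By mass transport, the total weight that leaves a Borel set equals the total weight that enters it.

For $k\in[m]$, put $Z_k=\{v\in Z:h(v)\le k\}$. This set has no stubs, and no link enters it from $Z\setminus Z_k$, because $h$ is non-decreasing along links. A link from $V\setminus Z$ can enter it only at a vertex with $\rho=j$. Hence the weight that enters $Z_k$ is at most $\Delta/n$, and so is the weight that leaves it. Every $v\in J$ is the tail of a link that leaves $Z_{h(v)}$. Summing over $k$ proves the claim.
\end{proof}

Let $X$ be the set of vertices $v$ such that $h(v)=p(v)$, $\rho(v)\ge2n$, the component of $v$ in $\fH$ has at least $D$ vertices, and $v$ is at distance greater than $D$ from $J$.

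\begin{claim}\label{cl:Counting}
We have $\mu(X)\le\eta$.
\end{claim}
\begin{proof}
For $v\in X$, the $D$-ball around $v$ in $\fH$ has at least $D$ vertices, lies in $Z$ and avoids $J$. So $h$ is equal to $p(v)$ on the whole ball. Let $v$ send one unit of mass to every vertex of this ball. All vertices that send mass to a given vertex $w$ are within distance $D$ of $w$, and $p$ takes the value $h(w)$ on them. By the choice of $p$, they lie in a single tile of $\fT$. Thus $D\mu(X)\le s$.
\end{proof}

Suppose that $v$ is $2n$-trapped for $M_0$ and is at distance greater than $2n$ from $Y$. Its $2n$-balls in $\fG-M_0$ and in $\fH$ coincide, including their stubs. So $\rho(v)>2n$, and the component of $v$ in $\fH$ has more than $2n$ vertices. Hence $v\in X$, unless $h(v)\ne p(v)$ or $v$ is within distance $D$ of $J$. The three claims give
$$t_{2n}(M_0)\le b(2n)\gamma+\eta+\big(2\eta+b(r)\gamma\big)+b(D)m\Delta/n\le5\eta.$$
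By the choice of $\gamma$, there is $M_1\in\fM$ with $d(M_0,M_1)\le\eta/b(2n)$. Now \eqref{eq:Continuity} gives $t(M_1)\le t_{2n}(M_1)\le6\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Hyperfinite}]
Take $\delta\le\eta$ that works in Theorem~\ref{thm:Interpolation} for $\eta$. By Proposition~\ref{pr:FewTrapped} and \eqref{eq:Continuity}, there are $M'\in\fM$ and $n$ such that $t_n(M')\le\delta/2$. Take a tiling whose boundary $Y$ satisfies $(n+1)\mu(Y)\le\delta/2$.

For $y\in Y$, define a set $Q_y$ as follows. If the component of $y$ in $\fG-M'$ has a stub, let $Q_y$ be the vertex set of a shortest path in this component from $y$ to a vertex with a stub. Otherwise let $Q_y$ be the whole component. In both cases, all but at most $n+1$ vertices of $Q_y$ are $n$-trapped for $M'$. By mass transport, the set $Q=\bigcup_{y\in Y}Q_y$ satisfies
$$\mu(Q)\le t_n(M')+(n+1)\mu(Y)\le\delta.$$
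Theorem~\ref{thm:Interpolation} gives $N\in\fM$ with $d(M,N)\le\eta$ that agrees with $M'$ on all edges incident with $Q$.

An infinite component of $\fG-N$ is not contained in a tile, so it contains some $y\in Y$. If $Q_y$ is a path to a stub, then this component has that stub. Otherwise the component is equal to $Q_y$, and it consists of vertices that are trapped for $M'$. Therefore $t(N)\le t(M')\le\eta$.
\end{proof}

\section{Acyclic graphings}\label{sec:Acyclic}

In a forest, one switch can release a long path of trapped vertices.

\begin{theorem}\label{thm:Acyclic}
Suppose that $\fG$ is acyclic, $M\in\fM$ and $t(M)>0$. Then there are $M_n\in\fM$ such that $M_n\to M$ and $\limsup_n t(M_n)<t(M)$.
\end{theorem}
\begin{proof}
Let $T$ be the set of vertices that are trapped for $M$. A \emph{branch} is one of the two parts into which a component of $\fG-M$ splits when one of its links is deleted.

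We first observe that, after discarding a null set, every branch outside $T$ has a stub in $\fG-M$. A finite branch with $k$ vertices has $(\Delta-1)k\ge2k$ incidences with edges of $\fG-M$, and only $2k-1$ of them come from links. For infinite branches, let every vertex in an infinite component of $\fG-M$ outside $T$ send unit mass to a nearest vertex of that component with a stub. The vertices of a branch with no stub send their mass to a finite set. If this branch is infinite, then some vertex receives infinite mass, which happens only on a null set.

Let $U$ be the set of vertices $u\in T$ whose edge $e_u\in M$ is a stub or leads out of $T$. It has positive measure, since otherwise $T$ would be, up to a null set, a union of components of $\fG$ without stubs. By Proposition~\ref{pr:Good}, almost every $u\in U$ is $r$-good for $M$ for some $r$. A directed walk in a forest never repeats a vertex. So the two paths that witness goodness form a switch $C_u$ through $u$, and this switch contains $e_u$.

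There is a finite path $P_u$ in $\fG-(M\sd C_u)$ from $u$ to a vertex that has a stub in this graph. This is clear if $e_u$ is a stub. Otherwise $e_u=\{u,w\}$ with $w\notin T$, and $w$ has $\Delta-2\ge1$ edges outside $M\cup C_u$. Such an edge is a stub, or it leads to a branch that has a stub and, by acyclicity, avoids $C_u$. Passing to a subset of $U$ of positive measure, we may assume that the vertices of $C_u$ and $P_u$ are within a fixed distance $L$ of $u$. Here and below we disregard the vertex $\infty$.

At every vertex of $T$, fix a cyclic order of its $\Delta-1\ge2$ links in $\fG-M$. For an ordered pair $(x,y)$ of vertices of $T$ that are adjacent in $\fG-M$, put $\varphi(x,y)=(y,z)$, where $\{y,z\}$ follows $\{y,x\}$ in the order at $y$. The map $\varphi$ is injective, and $z\ne x$. For $u\in U$, choose a pair $f_u=(u,y)$ that forms a link outside $M\cup C_u$. Given $n\ge1$, let $W_u$ be the path
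$$f_u,\ \varphi(f_u),\ \dots,\ \varphi^{n-1}(f_u).$$
It lies in $T$ and meets $C_u$ only at $u$. As $\varphi$ is injective, every vertex lies on at most $\Delta n$ of the paths $W_u$.

Say that distinct $u,u'\in U$ \emph{conflict} if $C_{u'}$ meets $C_u\cup P_u\cup W_u$, or the same holds with $u$ and $u'$ exchanged. Every $u$ conflicts with at most
$$b(L)(b(L)+n)+b(L)(b(L)+\Delta n)<\kappa n$$
other vertices, where $\kappa$ does not depend on $n$. So there is a Borel set $U_n\subseteq U$ with no conflicts and with $\mu(U_n)\ge\mu(U)/(\kappa n)$. Let $M_n\in\fM$ arise from $M$ by applying all switches $C_u$ with $u\in U_n$, and let $W$ be the set of vertices on the corresponding paths $W_u$.

No two of these paths share an ordered pair, for otherwise one of them would start on the other, which is a conflict. By mass transport,
$$1\ge\mu(W)\ge\frac{n\mu(U_n)}{\Delta}\ge c:=\frac{\mu(U)}{\kappa\Delta}>0.$$
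In particular, $d(M,M_n)\le b(L)\mu(U_n)\le b(L)\Delta/n$. For $u\in U_n$, the paths $W_u$ and $P_u$ and the stub at the end of $P_u$ all belong to $\fG-M_n$. So no vertex of $W$ is trapped for $M_n$.

Fix $k$. A vertex that is trapped for $M_n$ is either within distance $k$ of an edge of $M\sd M_n$, or is $k$-trapped for $M$ and lies outside $W$. Since all vertices of $W$ are $k$-trapped for $M$, we get
$$t(M_n)\le t_k(M)-c+b(k)\,d(M,M_n).$$
Letting first $n$ and then $k$ tend to infinity gives $\limsup_nt(M_n)\le t(M)-c$.
\end{proof}

\section{A one-ended regular graphing}\label{sec:Example}

Each component in our example consists of three copies of a one-ended binary tree, glued along their leaves. We show that every proper edge coloring with three colors selects a cyclic order of the three copies, and that no such selection is measurable.

\begin{proof}[Proof of Theorem~\ref{thm:Example}]
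Let $\Omega=\{0,1\}^{\mathbb N}$ carry the fair coin measure $\lambda$, and let $S(x_0,x_1,\dots)=(x_1,x_2,\dots)$ be the shift. The vertices of $\fG$ are the pairs $(0,x)$ and the triples $(n,x,i)$, where $x\in\Omega$, $n\ge1$ and $i\in\mathbb Z_3$. For all such $x$, $n$ and $i$ we join
$$(0,x)\ \text{ to }\ (1,Sx,i)\qquad\text{and}\qquad(n,x,i)\ \text{ to }\ \big(n+1,Sx,(-1)^{x_0}i\big).$$
The graph is $3$-regular, and the parity of the first coordinate is a Borel bipartition. Put the measure $2^{-n-2}\lambda$ on each copy of $\Omega$ at level $n\ge0$. The total mass is $1$. The shift maps each of the sets $\{x_0=0\}$ and $\{x_0=1\}$ bijectively onto $\Omega$ and doubles $\lambda$. Hence $\fG$ is a graphing. It is hyperfinite, because the levels up to $n$ induce finite components.

Call $(n+1,Sx)$ the \emph{parent} of $(n,x)$. Let $D(n,x)$ be the finite set of vertices whose first two coordinates form $(n,x)$ or one of its descendants. Each of the three vertices $(n+1,y,i)$ has a neighbor in $D(n,x)$ for both children $(n,x)$ of $(n+1,y)$. By induction, all the sets $D(n,x)$ are connected.

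The sets $D_k=D(k,S^kx)$ increase to the component of $(0,x)$. The difference $D_{k+1}\setminus D_k$ consists of three vertices at level $k+1$ and the set $D(k,x')$ of the other child, so it is connected. Consecutive differences are adjacent. Thus the complement of each $D_k$ in the component is connected, and the component is one-ended.

Suppose that $c:E\to\mathbb Z_3$ is a Borel coloring that is proper almost everywhere. For $n\ge1$, let $g_{n,x}(i)$ be the color of the edge from $(n,x,i)$ to level $n+1$. Recall that the permutations of $\mathbb Z_3$ are exactly the affine maps with slope $\pm1$. We show by induction that $g_{n,x}$ is a permutation for almost every $x$, and we denote its slope by $\sigma_n(x)$.

Fix $(n+1,y)$ with $n\ge0$. Let $g(i)$ and $g'(i)$ be the colors of the edges from $(n+1,y,i)$ towards the two children. Both $g$ and $g'$ are permutations. For $n=0$ this holds because $c$ is proper, and for $n\ge1$ it holds by induction. The affine map $g-g'$ never vanishes, so $g$ and $g'$ have the same slope $\sigma$. Three distinct elements of $\mathbb Z_3$ sum to zero. Hence $g_{n+1,y}=-g-g'$ is affine with slope $-2\sigma=\sigma$, which completes the induction.

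For a child $(n,x)$ with $n\ge1$, the corresponding permutation is $i\mapsto g_{n,x}((-1)^{x_0}i)$. Therefore $\sigma_{n+1}(Sx)=(-1)^{x_0}\sigma_n(x)$, and so
$$\sigma_1(x)=(-1)^{x_0+\dots+x_k}\,\sigma_{k+2}(S^{k+1}x)$$
for all $k$ and almost every $x$. Thus changing any one coordinate of $x$ changes the sign of $\sigma_1(x)$ almost surely. But $\sigma_1$ is measurable, so outside a set of measure less than $1/2$ it agrees with a function of finitely many coordinates. This is a contradiction. Hence $\chi'_\mu(\fG)\ge4$, and equality follows from the bound $\Delta+1$ of \cite{CLP}.
\end{proof}

\section{Proof of the main result}\label{sec:Proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The finite components can be colored in a Borel way by K\H{o}nig's theorem. For the infinite ones we use induction on $\Delta$. If $\Delta\le2$, then an infinite component with a vertex of degree less than $\Delta$ is a one-way infinite path. Such components form a null set, as we see by sending unit mass from every vertex to the first vertex of its path.

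Let $\Delta\ge3$. After restricting to the infinite components and normalizing the measure, we may assume that $(*)$ holds. The complete metric space $\fM$ is nonempty by Corollary~\ref{cor:Perfect}. By \eqref{eq:Continuity}, the function $t$ is a pointwise limit of continuous functions on $\fM$. By Baire's theorem \cite[Theorem~24.14]{Kechris}, it has a point of continuity $M\in\fM$. We have $t(M)=0$, by Theorem~\ref{thm:Hyperfinite} in the hyperfinite case and by Theorem~\ref{thm:Acyclic} in the acyclic case.

Give the color $\Delta$ to the links of $M$. In $\fG-M$, every vertex has exactly $\Delta-1$ edges, and almost every infinite component has a stub. So the remaining links form a graphing of degree at most $\Delta-1$ in which almost every infinite component contains a vertex of degree less than $\Delta-1$. This graphing is again hyperfinite or acyclic and has no odd cycles. By induction, it can be colored with the colors $1,\dots,\Delta-1$.
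\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Main}]
For (1), take a Borel proper coloring of the line graph with finitely many colors, and go through the color classes greedily to obtain a maximal Borel matching $F'\subseteq F$. Then $F'$ meets almost every infinite component of $\fG$. So almost every infinite component of $(V,E\setminus F')$ contains an end of an edge of $F'$, and such a vertex has degree less than $\Delta$. Apply Theorem~\ref{thm:Main} to this graph and give the color $\Delta+1$ to $F'$.

For (2), we follow Galvin \cite{Galvin}. Let $(A,B)$ be a Borel bipartition, and let $c:E\to[\Delta]$ be given by Theorem~\ref{thm:Main}. Let the vertices of $A$ prefer edges with smaller values of $c$, and the vertices of $B$ edges with larger values. For every edge $e$, there are at most $\Delta-1$ edges that are preferred to $e$ at one of its ends.

Every Borel subgraph has a Borel \emph{stable} matching, that is, a matching such that every other edge $e$ of the subgraph has an end that prefers its matching edge to $e$. To find it, run the Gale--Shapley algorithm. In each round, every vertex of $A$ proposes its best edge that has not been rejected, if there is one, and every vertex of $B$ rejects all but the best proposal it receives. The degrees are finite, so the process stabilizes at each vertex, and the limit is a stable matching.

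Now for $k=0,1,2,\dots$, give the color $k$ to a Borel stable matching in the subgraph of uncolored edges that have $k$ in their list. If an edge $e$ were never colored, then each of the $\Delta$ colors of its list would be given to a different edge that is preferred to $e$. This is impossible.
\end{proof}

\end{document}
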